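\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\R}{\mathbb{R}}

\title{Euclidean Bottleneck Steiner Tree is Solvable in $2^{O(k)}n\log n$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean Bottleneck Steiner Tree asks for a tree that connects $n$ given points in $\R^2$, uses at most $k$ additional points, and has its longest edge as short as possible. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue [SODA 2024] solved it in $k^{O(k)}n^{O(1)}$ time. We give a deterministic algorithm with running time $2^{O(k)}n\log n$. It works for every fixed semialgebraic norm on $\R^2$, and so also improves the $f(k)\,n\log^2 n$ bound of Bae et al.\ [Algorithmica, 2011] for the $\ell_1$ and $\ell_\infty$ metrics. The dependence on $n$ is optimal for algebraic computation trees. Any improvement in the order of the exponent $O(k)$ would carry over to 3-SAT and \textsc{Partition}: we reduce instances with $m$ clauses, or $m$ numbers, to Euclidean instances with $n+k=O(m)$.
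\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, called \textit{terminals}. A \textit{Steiner tree} on $P$ is a tree whose vertices are the terminals and finitely many further points of the plane, its \textit{Steiner points}. Its \textit{bottleneck} is the length of its longest edge. The \textit{Euclidean Bottleneck Steiner Tree} (EBST) problem asks how small the bottleneck can be when the number of Steiner points is limited.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Euclidean Bottleneck Steiner Tree}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} Terminals $P\subseteq\R^2$ with $|P|=n\ge2$, and a budget $k$.\\
\textbf{Output:} A Steiner tree on $P$ of least bottleneck among those with at most $k$ Steiner points.
\end{tcolorbox}

It is NP-hard to approximate EBST within a factor below $\sqrt2$~\cite{WD}, and a factor of $1.866$ is achievable in polynomial time~\cite{WL}. Bae, Lee and Choi~\cite{BLC} solved the cases $k=1$ and $k=2$ exactly, in $O(n\log n)$ and $O(n^2)$ time. Bae, Choi, Lee and Tanigawa~\cite{BCLT} obtained $f(k)(n^k+n\log n)$ time for general $k$, and $f(k)\,n\log^2n$ time for the $\ell_1$ and $\ell_\infty$ variants. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue~\cite{BLLSX} then proved that EBST is fixed-parameter tractable, with running time $k^{O(k)}n^{O(1)}$. To our knowledge this is still the best parameterized bound. The recent $(n+k)^{O(n)}$-time algorithm of Woo and Shin~\cite{WS} addresses the opposite regime, where there are few terminals. This leaves the following question.

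\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textbf{Question:} Can EBST be solved in time single-exponential in $k$ and near-linear in $n$? Is a bound such as $2^{O(\sqrt k\log k)}n^{O(1)}$ possible, as it is for many planar problems?
\end{tcolorbox}

Our main result answers the first part.

\begin{restatable}{theorem}{main}\label{thm:main}
\textsc{Euclidean Bottleneck Steiner Tree} has a deterministic algorithm with running time $2^{O(k)}\cdot n\log n$. The same holds for every fixed norm on $\R^2$ with a semialgebraic unit disk, in particular for $\ell_\infty$ and for $\ell_p$ with rational $p\ge1$.
\end{restatable}

\noindent
The algorithm runs on a real RAM with the four arithmetic operations and comparisons. It returns the bottleneck and the Steiner points as real algebraic numbers, and the cost of handling these numbers is included in the bound. For Euclidean instances with $L$-bit integer coordinates, the bit complexity is larger by a factor $L^{O(1)}$.

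Our second result concerns the room for further improvement.

\begin{restatable}{theorem}{hard}\label{thm:hard}
Consider the problem of deciding whether the optimum of an EBST instance is at most a given number.
\begin{enumerate}
\item[(a)] For every $k$, an algebraic computation tree for it has depth $\Omega(n\log n)$.
\item[(b)] Given a 3-CNF formula with $m$ clauses and an integer $1\le q\le m$, one can construct in polynomial time an equivalent instance with $n+k=O(qm)$ and $P\subseteq\{1,\dots,\Delta\}^2$, where $\Delta=2^{O(m/q)}m^{O(1)}$.
\item[(c)] Given an instance of \textsc{Partition} with $m$ numbers, one can construct in polynomial time an equivalent instance with $n+k=O(m)$ and integer coordinates.
\end{enumerate}
\end{restatable}

\noindent
Part (b) has consequences even for coordinates written in unary. Taking $q$ to be a large constant, a $2^{o(k)}(n\Delta)^{O(1)}$-time algorithm would solve 3-SAT in time $O(2^{\eta m})$ for every $\eta>0$, contrary to the Exponential Time Hypothesis (ETH)~\cite{IPZ}. Refutations of ETH have recently been reported (see~\cite[Remark~1.6]{BKMO}). We therefore state the reductions themselves, and do not claim that a factor $2^{o(k)}$ is impossible. A weaker assumption suffices for the second part of the question. For $0<\gamma<1$ and $q=\lceil m^{(1-\gamma)/(1+\gamma)}\rceil$, a $2^{O(k^\gamma)}(n\Delta)^{O(1)}$-time algorithm would solve 3-SAT in time $2^{O(m^{2\gamma/(1+\gamma)})}$. This is excluded by the \textit{weak ETH} used in~\cite{Bar}, which says that formulas of size $m$ cannot be decided in time $2^{m^c}$ for any constant $c<1$.

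The algorithm builds on the feasible regions of~\cite{BCLT}, and on two ideas of~\cite{BLLSX}: confining Steiner points to grid cells, and finding a direction in which several boundary curves are monotone. Reducing the number of guesses from $k^{O(k)}$ to $2^{O(k)}$ is the easy step. The main new ingredient is that every feasible region is a union of a linear number of convex sets, which can be kept in sorted order (Lemmas~\ref{lem-intersect} and~\ref{lem-key}). This gives a decision procedure linear in the number of terminals, and parametric search~\cite{Meg,Cole} then adds only one logarithm.

\subsection{Related work on Steiner tree problems}

Steiner tree in unit disk graphs, a discrete analogue of our decision problem, can be solved in $2^{O(k)}n^{O(1)}$ time~\cite{BCKZ}. A $2^{o(k)}n^{O(1)}$-time algorithm for it would contradict ETH~\cite{BEMW}. That reduction follows one of Marx, Pilipczuk and Pilipczuk~\cite{MPP} for planar graphs, from which we take the idea of the trade-off parameter $q$. Both reductions prescribe where Steiner points may be placed, which cannot be done in EBST.

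When the total length is minimized with $k$ freely placed Steiner points, the planar problem is W[1]-hard in general and fixed-parameter tractable on polynomial grids~\cite{BKMO}. Encoding numbers as small displacements of terminals is a known way to prove hardness for the total-length objective~\cite{RTW,BKMO}. We use it too, together with terminal sets resembling the ladders of Chung and Graham~\cite{CG}.

\section{Reducing to a fixed pattern}\label{sec-reduction}

In this section and the next, $\|\cdot\|$ is a fixed norm with semialgebraic unit disk $D$, and constants may depend on it. In asymptotic bounds we assume $k\ge1$.

Let $\lambda^*$ be the optimal bottleneck, and let $b$ be the bottleneck of a Euclidean minimum spanning tree of $P$, which can be found in $O(n\log n)$ time. Then $\lambda^*=O(b)$. The longest edge of this tree splits $P$ into two parts at Euclidean distance $b$, and every solution joins these parts by a path of at most $k+1$ edges. Hence $\lambda^*=\Omega(b/k)$. By trying $O(\log(k+1))$ scaling factors and keeping the best tree found, we may assume that $1\le\lambda^*\le2$ and that $P$ has diameter $O(nk)$.

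Take a grid of closed square cells of side $\varepsilon$. The constant $\varepsilon$ is fixed in Section~\ref{sec-directions}, and is so small that cells have diameter at most $1$. Using binary search, assign each terminal to one cell containing it.

A \textit{pattern} $\Pi$ is a tree with at least one edge, maximum degree at most $8$ and at most $k$ inner nodes, together with a cell $Q_v$ for each node $v$. The cells of adjacent nodes must be within distance $2$. For each leaf $v$, the set $P_v$ of terminals assigned to $Q_v$ must be nonempty. The \textit{cost} of $\Pi$ is its number of inner nodes, and its \textit{size} is the sum of $|P_v|$ over its leaves.

A \textit{placement} maps each inner node $v$ into $Q_v$ and each leaf $v$ into $P_v$. We call $\Pi$ \textit{feasible at $\lambda$} if some placement gives every edge length at most $\lambda$. Let $\lambda(\Pi)$ be the least $\lambda\in[1,2]$ at which $\Pi$ is feasible, or $\infty$ if there is none.

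\begin{observation}\label{obs-patterns}
The total size of all patterns is $2^{O(k)}n$, and they can be listed in $2^{O(k)}n\log n$ time.
\end{observation}
\begin{proof}
A pattern has $O(k)$ nodes, so there are $2^{O(k)}$ choices for the unlabeled tree. Given the cell of one leaf, traverse the tree from that leaf. Each new node has $O(1)$ possible cells. Thus every nonempty cell occurs $2^{O(k)}$ times as the cell of a leaf.
\end{proof}

Section~\ref{sec-algorithm} proves the following lemma.

\begin{lemma}\label{lem-pattern}
For a pattern $\Pi$ of size $N$, one can compute $\lambda(\Pi)$ in $2^{O(k)}N\log N$ time, together with a placement witnessing it if it is finite.
\end{lemma}

\begin{lemma}\label{lem-combine}
Given these values and placements for all patterns, an optimal Steiner tree can be found in $2^{O(k)}n\log n$ time.
\end{lemma}
\begin{proof}
Fix $\lambda\in[1,2]$. Let $C_1,\dots,C_K$ be the components of the graph that joins terminals within distance $\lambda$. Each cell is a clique, so the feasible patterns of cost $0$ determine these components. Every feasible pattern defines a hyperedge on $\{1,\dots,K\}$, consisting of the components of its leaves. We claim that $\lambda^*\le\lambda$ iff $K\le7k+1$ and hyperedges of total cost at most $k$ connect $\{1,\dots,K\}$.

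Given such hyperedges, their placements and spanning trees of the $C_i$ form a connected graph, and any spanning tree of it is a solution.

Conversely, take a minimum spanning tree of the vertex set of a solution of bottleneck at most $\lambda$. Its bottleneck is also at most $\lambda$, and its degrees are at most $8$ by the usual packing argument. Indeed, two edge vectors $x,y$ at a vertex satisfy $\|x-y\|\ge\max(\|x\|,\|y\|)$, so their normalizations are at least $1$ apart. The translates of $\frac12D$ centered at the origin and at these unit vectors then pack into $\frac32D$. Deleting the Steiner points leaves at most $7k+1$ components, so $K\le7k+1$. Now remove Steiner leaves repeatedly and split the tree at the terminals. The pieces are placements of patterns of total cost at most $k$, and their hyperedges connect $\{1,\dots,K\}$.

To test the condition, keep a cheapest pattern for each hyperedge. Then find a shortest path from $\{1\}$ to $\{1,\dots,K\}$ in the digraph on subsets in which a hyperedge $F$ meeting $A$ leads from $A$ to $A\cup F$. The whole test takes $2^{O(k)}n$ time. A binary search over the sorted values $\lambda(\Pi)$ finishes the proof. These values have degree $2^{O(k)}$ and can be compared in $2^{O(k)}$ time; see Section~\ref{sec-together}.
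\end{proof}

\section{The main algorithm}\label{sec-algorithm}

Fix a pattern $\Pi$ of size $N$ and root it at a leaf $\mathsf{rt}$. From now on, ``leaf'' means a leaf other than $\mathsf{rt}$. Until Section~\ref{sec-together} we also fix $\lambda\in[1,2]$, and aim to decide whether $\Pi$ is feasible at $\lambda$. No general position is assumed.

\subsection{Choosing sweep directions}\label{sec-directions}

We first order the points of each cell so that any two short connections between adjacent cells can be partly uncrossed.

\begin{lemma}\label{lem-uncross}
If $\varepsilon$ is small enough, one can choose in $O(k)$ time a linear function $h_v:\R^2\to\R$ for every node $v$, independent of $\lambda$, with the following property. Let $u$ be the parent of $v$, and let $a,a'\in Q_v$ and $z,z'\in Q_u$ satisfy
\[
h_v(a)\le h_v(a'),\qquad h_u(z)\le h_u(z'),\qquad \|z-a'\|\le\lambda,\qquad \|z'-a\|\le\lambda.
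\]
Then $\|z-a\|\le\lambda$ or $\|z'-a'\|\le\lambda$.
\end{lemma}
\begin{proof}
Fix nine pairwise nonparallel unit vectors $w$, and for each of them the direction $\nu$ of a line supporting $D$ at $w$. For every $\alpha$, the convex function $\beta\mapsto\|\alpha w+\beta\nu\|$ is minimal at $0$. So the norm is nondecreasing in direction $\nu$ on the half-plane $\beta>0$. The same holds with $-\nu$ in place of $\nu$.

For an edge $uv$ let $U=Q_u-Q_v$, a square of side $2\varepsilon$. If $U\subseteq D$, the property is trivial. Otherwise call the edge \textit{long}. Choose $\varepsilon$ so that the square of a long edge meets at most one of the nine lines $\R w$. Since degrees are at most $8$, each node $v$ has a pair $(w_v,\nu_v)$ whose line misses the squares of all long edges at $v$.

We take $h_v=\pm\det(\cdot,\nu_v)$. The property for $uv$ is unchanged when both $h_u$ and $h_v$ are negated, as one sees by exchanging primed and unprimed points. Since $\Pi$ is a tree, it therefore suffices to find suitable signs for each long edge separately.

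For such an edge, orient $\nu_u$ and $\nu_v$ so that $U$ lies in both half-planes $\beta>0$. Put $h_u=\det(\cdot,\nu_u)$ and $h_v=\det(\cdot,\nu_v)$. On a convex open neighborhood of $U$, all subgradients of the norm are nonnegative on $\nu_u$ and $\nu_v$. Hence the norm is monotone on $U$ along every direction in the cone they span.

Suppose that $\|z-a\|>\lambda$ and $\|z'-a'\|>\lambda$, and let $d=a'-a$. Adding $d$ strictly increases the norm of $z-a'$ and strictly decreases that of $z'-a'$. Thus neither $d$ nor $-d$ is in the cone, and the norm is not linear on $U$. The latter rules out that $\nu_u$ and $\nu_v$ have opposite directions: the norm would then be constant along $\nu_u$ near $U$, and hence linear there by homogeneity. It follows that $\det(d,\nu_u)$ and $\det(d,\nu_v)$ have the same nonzero sign. Therefore $h_u(a)<h_u(a')$.

Regard $\nu_u$ as pointing upward, and let $\sigma\subseteq\lambda D$ be the segment from $z-a'$ to $z'-a$. The vectors $z-a$ and $z'-a'$ have $h_u$-values between those of the ends of $\sigma$, and their midpoint is the midpoint of $\sigma$. So one of them lies on or vertically below $\sigma$. Its norm is at most $\lambda$ by monotonicity, a contradiction.
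\end{proof}

\subsection{The structure of feasible regions}\label{sec-regions}

Let $v$ be a node with parent $u$. A \textit{choice} $\tau$ for $v$ selects a terminal of $P_x$ for every leaf $x$ in the subtree of $v$. Let $X(\tau)\subseteq Q_v$ be the set of positions of $v$ in placements of this subtree that agree with $\tau$ and have all edges of length at most $\lambda$. With $\oplus$ denoting the Minkowski sum, put
\[
Z(\tau)=(X(\tau)\oplus\lambda D)\cap Q_u,\qquad R(v)=\bigcup_\tau X(\tau),\qquad R^+(v)=\bigcup_\tau Z(\tau).
\]
The set $R(v)$ is the \textit{feasible region} of $v$. For a leaf, $X(\tau)$ is a single terminal. For an inner node, $X(\tau)$ is the intersection of the sets $Z(\tau')$ over the restrictions $\tau'$ of $\tau$ to the children. Consequently $R(v)$ is the intersection of the sets $R^+(v')$ over the children $v'$. The pattern is feasible iff $P_{\mathsf{rt}}$ meets $R^+(v)$ for the child $v$ of $\mathsf{rt}$.

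To distinguish open from closed half-lines, extend $\R$ to an ordered set $\R^*$. It contains $\pm\infty$ and, for each real $t$, an element $t^+$ immediately after $t$. All infima are taken in $\R^*$. For example, $\inf(0,1)=0^+$ and $\inf\emptyset=+\infty$. If a real number is smaller than every element of $A\subseteq\R$, then it is strictly smaller than $\inf A$.

For a linear function $h$, an \textit{$h$-chain} of length $m$ is a sequence of sets $A_1,\dots,A_m$ with \textit{thresholds} $\theta_1\le\dots\le\theta_{m-1}$ in $\R^*$ such that
\[
h<\theta_i\ \text{ on }A_i\setminus A_{i+1},\qquad h\ge\theta_i\ \text{ on }A_{i+1}\setminus A_i .
\]
Put $\theta_0=-\infty$ and $\theta_m=+\infty$. The \textit{$j$-th strip} is $\{z:\theta_{j-1}\le h(z)<\theta_j\}$. Applying the definition to consecutive indices gives the following.

\begin{observation}\label{obs-chain}
If $z\in A_i$ lies in the $j$-th strip, then $z\in A_l$ for every $l$ between $i$ and $j$, inclusive.
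\end{observation}

A threshold is \textit{standard} if it is given as $\inf h_u(Z(\tau')\setminus Z(\tau))$ for two choices $\tau,\tau'$ for a child of $u$. We store it as the pair $(\tau,\tau')$. Using only standard thresholds keeps the algebraic degrees under control.

\begin{lemma}\label{lem-intersect}
Let $v$ be an inner node. Suppose that for each child $v'$ we have an $h_v$-chain of sets $Z(\tau)$ with union $R^+(v')$. Merging their lists of thresholds gives an $h_v$-chain of sets $X(\tau)$ with union $R(v)$. Its length is at most the sum of their lengths.
\end{lemma}
\begin{proof}
Start with the first set of every chain. Go through the merged list, and at each threshold advance in the chain to which it belongs. The successive intersections of the current sets have the form $X(\tau)$. Consecutive intersections differ in one factor, so they inherit the chain condition. A point of $R(v)$ in the $j$-th new strip lies in the current strip of every child. By Observation~\ref{obs-chain} it belongs to the $j$-th intersection.
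\end{proof}

\begin{lemma}\label{lem-key}
Let $v$ have parent $u$. Let $X(\tau_1),\dots,X(\tau_m)$ be an $h_v$-chain with union $R(v)$ or, if $v$ is a leaf, the points of $P_v$ sorted by $h_v$. Then a subsequence of $Z(\tau_1),\dots,Z(\tau_m)$ forms an $h_u$-chain with standard thresholds and union $R^+(v)$.
\end{lemma}

By induction, the two lemmas represent every feasible region by at most $N$ choices, however deep the pattern is.

\subsubsection{Proof of Lemma~\ref{lem-key}}\label{sec-key}

Write $X_i=X(\tau_i)$, $Z_i=Z(\tau_i)$ and $h=h_u$. Let $Y_j$ be the part of $X_j$ in the $j$-th strip; for a leaf, let $Y_j=X_j$. The sets $Y_j$ have union $R(v)$, and $h_v(a)\le h_v(a')$ whenever $a\in Y_i$, $a'\in Y_j$ and $i<j$. Moreover, for $i<l$,
\begin{equation}\label{eq-diff}
X_i\setminus X_l\subseteq\bigcup_{j<l}Y_j,\qquad X_l\setminus X_i\subseteq\bigcup_{j>i}Y_j .
\end{equation}
These statements are immediate for a leaf and follow from Observation~\ref{obs-chain} otherwise.

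Let $G_j=(Y_j\oplus\lambda D)\cap Q_u$. Then $G_j\subseteq Z_j$ and $\bigcup_jG_j=R^+(v)$. For $i<j$ put $c_{ij}=\inf h(G_j\setminus G_i)$.

\begin{observation}\label{obs-cross}
For $i<j$ we have $h<c_{ij}$ on $G_i\setminus G_j$. For $i<j<l$ we have $\min(c_{ij},c_{jl})\le c_{il}\le\max(c_{ij},c_{jl})$.
\end{observation}
\begin{proof}
Let $z\in G_j\setminus G_i$ and $z'\in G_i\setminus G_j$. Choose $a'\in Y_j$ within distance $\lambda$ of $z$, and $a\in Y_i$ within distance $\lambda$ of $z'$. If $h(z)\le h(z')$, Lemma~\ref{lem-uncross} gives $z\in G_i$ or $z'\in G_j$. So $h(z')<h(z)$, which proves the first claim.

The lower bound on $c_{il}$ follows from $G_l\setminus G_i\subseteq(G_l\setminus G_j)\cup(G_j\setminus G_i)$. If $c_{ij}\le c_{jl}$, the first claim shows that $G_l\setminus G_j$ misses $G_i$, so $c_{il}\le c_{jl}$. If $c_{jl}\le c_{ij}$, it shows that $G_j\setminus G_i\subseteq G_l$, so $c_{il}\le c_{ij}$.
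\end{proof}

The sets $G_j$ thus behave like the regions below a family of lines sorted by slope, and we take their upper envelope. For $i<j$ and $\theta\in\R^*$, say that $j$ \textit{beats} $i$ at $\theta$ if $c_{ij}\le\theta$, and that $i$ beats $j$ otherwise. By Observation~\ref{obs-cross} this tournament has no directed triangle. Hence a unique index, the \textit{winner} at $\theta$, beats all others. The winner is nondecreasing in $\theta$.

If $z\in G_i$ and $j$ beats $i$ at $h(z)$, then $z\in G_j$, whichever of $i,j$ is larger. So the sets $G_j$, and hence the sets $Z_j$, of the indices that win somewhere already have union $R^+(v)$. These indices are our subsequence.

Let $i<l$ be consecutive winners. The winner changes from $i$ to $l$ exactly at $s=c_{il}$, which we call the \textit{start} of $l$. The first winner has start $-\infty$. We show that $s$ is a valid threshold between $Z_i$ and $Z_l$.
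\begin{itemize}
\item Let $z\in Z_i\setminus Z_l$. Then $z$ is within distance $\lambda$ of a point of $X_i\setminus X_l$. By~\eqref{eq-diff}, $z\in G_j\setminus G_l$ for some $j<l$. Since $l$ beats $j$ at $s$, we get $h(z)<c_{jl}\le s$.
\item Let $z\in Z_l\setminus Z_i$. In the same way, $z\in G_j\setminus G_i$ for some $j>i$. Then $j$ beats $i$ at every $\theta\ge h(z)$. So $i$ wins only before $h(z)$, and $h(z)\ge s$.
\end{itemize}

We now have a chain with thresholds $s_1<s_2<\cdots$, and it remains to make them standard. For the $t$-th pair $i<l$ of consecutive winners, let $s'_t=\inf h(Z_l\setminus Z_i)$. Then $s_t\le s_t'$, and every value in $[s_t,s'_t]$ is a valid threshold for this pair. The values $\theta_t=\min_{t'\ge t}s'_{t'}$ are standard and nondecreasing, and satisfy $s_t\le\theta_t\le s'_t$. This proves Lemma~\ref{lem-key}.

\subsection{Computing the chains}\label{sec-compute}

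Sort $P_v$ by $h_v$ at the root and at every leaf; this does not depend on $\lambda$. Afterwards the algorithm accesses the geometry only through \textit{tests} of two kinds. The first asks whether a terminal lies in a set $Z(\tau)$. The second compares two values, each of which is a standard threshold, a value $c_{ij}$, the $h_v$-value of a terminal, or $\pm\infty$. A test involves $O(1)$ choices, because $Y_j$ is determined by one choice and two standard thresholds.

\begin{lemma}\label{lem-sequential}
After sorting, feasibility at $\lambda$ can be decided with $k^{O(1)}N$ tests and other steps. If $\Pi$ is feasible, the procedure finds the terminals of a feasible placement.
\end{lemma}
\begin{proof}
Compute the chains from the leaves upward. The merges in Lemma~\ref{lem-intersect} and the suffix minima in Lemma~\ref{lem-key} take $O(N)$ tests per node. So does the following stack scan for the winners. Begin with index $1$ and start $-\infty$. For $j=2,\dots,m$, pop the top index $i$ as long as its start is at least $c_{ij}$, and then push $j$ with start $c_{ij}$, where $i$ is the remaining top. This is correct because the newest index wins on a final segment of $\R^*$.

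At the root, merge $P_{\mathsf{rt}}$ with the thresholds and test each terminal against the set of its strip. This suffices by Observation~\ref{obs-chain}.
\end{proof}

Parametric search also needs a parallel version. A \textit{fork--join program} may split a thread into two independent threads, and resumes it when both have finished. Its \textit{depth} is the largest number of tests and forks on a sequence of dependent steps. Other steps do not count toward the depth. A \textit{round} of $r$ independent tests has depth $O(\log(r+1))$.

\begin{lemma}\label{lem-parallel}
Feasibility at $\lambda$ can be decided by a fork--join program of depth $O(k\log N)$, with $k^{O(1)}N\log N$ steps and $O(N)$ active threads at any time.
\end{lemma}
\begin{proof}
We process the nodes one after another, each in depth $O(\log N)$. Sorted lists are merged by one binary search per element. Suffix minima are found by an upward and a downward pass over a balanced binary tree. The membership tests at the root form one round.

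For the winners we adapt the many-way divide and conquer used for parallel convex hulls~\cite{AG}. Split the $m\ge2$ indices into $b=\lceil m^{1/4}\rceil$ consecutive blocks of nearly equal size. Recursively and in parallel, find the winners of each block and their starts. We combine the results in $O(1)$ rounds of $O(m)$ tests.

For blocks $A<B$, let $\Psi(\theta)$ say that the winner of $B$ beats the winner of $A$ at $\theta$. This predicate is monotone, false at $-\infty$ and true at $+\infty$. It can be evaluated in $O(1)$ rounds of $O(b)$ tests, by locating $\theta$ in both lists with a $b$-ary search. A second, outer $b$-ary search finds the last winner $i$ of $A$, and the last winner $j$ of $B$, at whose starts $\Psi$ is false. Let $e$ be the smaller of the two following starts, where a missing start counts as $+\infty$. From the later of the starts of $i$ and $j$ until $e$, the two winners are $i$ and $j$. Hence $\Psi$ becomes true exactly at $c_{AB}=\min(c_{ij},e)$. For all pairs of blocks together, this takes $O(1)$ rounds of $O(b^4)=O(m)$ tests.

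The overall winner at $\theta$ lies in $B$ iff $c_{AB}\le\theta$ for all $A<B$ and $\theta<c_{BC}$ for all $C>B$. One round of $O(b^3)$ comparisons determines these intervals. One more round keeps those winners of each block whose own interval meets that of the block. The new starts are the values $c_{il}$ for consecutive survivors.

The depth satisfies $d(m)\le d(\lceil m^{3/4}\rceil)+O(\log m)$ for large $m$, so $d(m)=O(\log m)$. Each level of the recursion uses $O(m)$ tests and threads.
\end{proof}

\subsection{Putting everything together}\label{sec-together}

We use the following standard results of real algebraic geometry; see~\cite[Chapter~10 and Theorems~13.22 and~14.16]{BPR}.

\begin{fact}\label{fact-algebra}
Count arithmetic operations and sign tests in the ordered ring of coefficients.
\begin{enumerate}
\item[(i)] Given one polynomial of constant degree in $r$ variables, $2^{O(r)}$ operations suffice to find a real zero if there is one. They also suffice to describe the projection of the zero set onto $O(1)$ coordinates by a quantifier-free formula of size and degree $2^{O(r)}$.
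\item[(ii)] Quantifiers can be eliminated from a formula with $O(1)$ variables in time polynomial in its size and degree.
\item[(iii)] The real roots of univariate polynomials can be encoded and sorted, and the signs at and between them determined, in time polynomial in the number and degrees of the polynomials.
\end{enumerate}
For integer coefficients, the bit complexities are polynomial in these bounds and in the bit length.
\end{fact}

\begin{lemma}\label{lem-test}
The values of $\lambda$ at which a given test succeeds form a union of $2^{O(k)}$ points and intervals. Their endpoints have degree $2^{O(k)}$ over the input and can be computed in $2^{O(k)}$ time.
\end{lemma}
\begin{proof}
The semialgebraic set $\{(x,\lambda):\|x\|\le\lambda\}$ is a projection of the zero set of one fixed polynomial, and so is a square. Sum the squares of $O(k)$ such polynomials, one per edge and one per cell. This expresses $\{(z,\lambda):z\in X(\tau)\}$ as a projection of the zero set of a polynomial of constant degree in $O(k)$ variables. The same holds for $Z(\tau)$. Apply Fact~\ref{fact-algebra}(i) to the $O(1)$ choices in the test.

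The test is a first-order formula with $O(1)$ variables in terms of these sets, because $\inf A\le\inf B$ in $\R^*$ iff $\forall y\in B\ \exists x\in A:x\le y$. Now apply parts (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-pattern}]
By Lemmas~\ref{lem-sequential} and~\ref{lem-test}, we can decide in $2^{O(k)}N$ time whether $\Pi$ is feasible at a given algebraic number $c\in[1,2]$ of degree $2^{O(k)}$. Each test is answered by comparing $c$ with its endpoints. Call this procedure the \textit{oracle}. After running it at $1$ and $2$, we may assume $1<\lambda(\Pi)\le2$.

Following Megiddo~\cite{Meg}, simulate the program of Lemma~\ref{lem-parallel} for $\lambda$ just below the unknown $\lambda(\Pi)$. For each test, find by binary search its consecutive endpoints $c'<\lambda(\Pi)\le c''$, allowing $\pm\infty$, and use its outcome on $(c',c'')$. A test thereby becomes $O(k)$ \textit{questions} of the form ``is $\lambda(\Pi)\le c$?'', and the depth becomes $d=O(k^2\log N)$. Questions with $c\notin(1,2)$ are trivial, and the oracle answers the others.

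We schedule the questions by Cole's weighting method~\cite{Cole}. Give a pending question at depth $j$ the weight $2^{-j}$. Answering the question at the weighted median also answers questions carrying at least half of the total weight. Advance their threads to their next questions. An answer at least halves the weight of a thread, and forks and joins do not increase the total. So each phase multiplies the total weight by at most $3/4$. The total starts at most $1$ and is at least $2^{-d}$ while a question is pending. There are thus $O(d)$ phases. Each takes $2^{O(k)}N$ time for the weighted median and the oracle, and the simulation takes $2^{O(k)}N\log N$ time overall.

Let $(\alpha,\beta)$ be the intersection of $(1,2)$ with all the intervals $(c',c'')$ used. Then $\alpha<\lambda(\Pi)\le\beta$, and the program runs identically for all $\lambda\in(\alpha,\beta)$. It rejects just below $\lambda(\Pi)$, so it rejects on this whole interval, and $\lambda(\Pi)=\beta$.

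Finally, the oracle at $\beta$ supplies the terminals of a placement. Fact~\ref{fact-algebra}(i), applied over the ring extended by $\beta$, supplies its inner nodes. Each operation in this ring costs $2^{O(k)}$.
\end{proof}

Observation~\ref{obs-patterns} and Lemmas~\ref{lem-pattern} and~\ref{lem-combine} now give the main theorem. Every test is built directly from $O(k)$ terminals and cells, so bit lengths do not accumulate, and the stated bit complexity follows as well.

\main*

\section{Lower bounds}\label{sec-lower}

From now on all lengths are Euclidean. We reduce through an assignment problem.

\subsection{Assigning jobs in a grid}

A \textit{load instance} has $\mu\ge2$ \textit{machines}, which are the vertices of a rectangular grid, and a set of \textit{jobs}. Each job lies on a grid edge and must be assigned to one of its two ends. At most $d\ge1$ jobs lie on any edge. A job $J$ has a nonnegative integer weight $w_M(J)$ at each end $M$, and each machine has a nonnegative integer capacity $t_M$. An assignment is \textit{admissible} if every machine $M$ receives total weight at most $t_M$, and \textit{exact} if equality holds everywhere. Let $W$ be one plus the sum of all weights and capacities.

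\begin{lemma}\label{lem-sat}
From a 3-CNF formula with $m$ clauses and an integer $1\le q\le m$, one can construct in polynomial time a load instance with $\mu=(q+1)^2$, $d=O(m/q)$ and $W=2^{O(m/q)}m^{O(1)}$. It has an exact assignment if the formula is satisfiable, and no admissible assignment otherwise.
\end{lemma}
\begin{proof}
A \textit{group} is a set of at most five jobs with a quota for each incident machine, the quotas summing to the number of jobs. An assignment \textit{obeys} the group if each machine gets exactly its quota of these jobs.

Distribute the clauses evenly over the $q$ diagonal squares of the grid. For a clause, put five jobs on one side of its square and make them a group with quotas $3$ and $2$. Three of the jobs represent the literals, a literal being true if its job goes to the first machine. The other two can be assigned so as to obey the group iff some literal is true.

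We can \textit{tie} two jobs on the same edge by making them a group with quotas $1$. They must then go to opposite ends. We can also tie jobs on two different sides of a square: add new jobs on the other two sides, and make the four a group with quotas $1$. They must then be oriented cyclically. In both cases the assignment of either job determines that of the other.

Link every two consecutive occurrences of a variable, say in squares $(i,i)$ and $(j,j)$, by a sequence of ties through new jobs. The sequence follows row $i$ and then column $j$. One extra tie on the same edge reverses its effect, so we can force the two occurrences to agree on the value of the variable. All groups can now be obeyed iff the formula is satisfiable. Each square is visited by $O(m/q)$ sequences, so each machine meets $O(m/q)$ groups.

Order all groups. At a machine $M$, give the $j$-th group meeting $M$ the value $6^j$. Let $w_M(J)$ be the total value of the groups containing $J$, and let $t_M$ be the sum of the values multiplied by the quotas of $M$. An assignment obeying all groups is exact. For any other assignment, consider the last group that it does not obey. Some machine exceeds its quota in this group and meets its quotas in all later groups. Comparing digits in base $6$ shows that this machine exceeds its capacity.
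\end{proof}

The next three subsections prove the following lemma.

\begin{lemma}\label{lem-geometric}
From a load instance one can construct in polynomial time an EBST instance and an integer $\lambda_0$, with $n+k=O(\mu d)$ and positive integer coordinates bounded by $(\mu dW)^{O(1)}$. If there is an exact assignment, then $\lambda^*\le\lambda_0$. If there is no admissible assignment, then $\lambda^*>\lambda_0$.
\end{lemma}

Each machine will be a tree in which small changes of length can be moved freely from one place to another. Its capacity is a small surplus of length, and each job that it accepts uses some of it. Different machines cannot share their surplus, because each has an integer number of edges.

\subsection{Placing the terminals}

Choose absolute integer constants $S$, $g$ and $r$, each sufficiently large in terms of the previous ones, with $r$ odd. Put $A=S+24(r-1)$ and $H=2(A+g)+1$. Tile the plane by regular hexagons of side $H$, each with two vertical sides. We call the vertices and edges of the tiling \textit{corners} and \textit{sides}.

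The nonvertical sides form horizontal zigzag rows. Number the corners in each row by consecutive integers, with vertically aligned corners getting the same number. With $\ell=4d+2$, machine $(i,j)$ occupies the corners of row $i+j$ whose numbers lie in $[(i-j-1)\ell,(i-j+1)\ell)$. These are disjoint paths. Machines adjacent in the grid lie in consecutive rows and are joined by $2d+1$ consecutive vertical sides. Give each job between them two consecutive ones, its \textit{left} and \textit{right} side. Fix a spanning tree of the grid, and give each of its edges the last of the $2d+1$ sides, a \textit{link} side.

On a side leaving a corner $u$ in unit direction $e$, let $(x,y)$ denote the point $u+xe+\sqrt3\,y\,e^\perp$, where $e^\perp$ is $e$ turned counterclockwise by $90^\circ$. We call $x$ the \textit{abscissa} and $y$ the \textit{offset}. Seen from the other end, this point is $(H-x,-y)$. A \textit{rung} at $x$ is the pair of terminals $(x,\pm4)$. The terminals come in \textit{clusters} of four kinds.
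\begin{itemize}
\item A side with both ends in one machine carries a \textit{ladder}. It consists of rungs at $S,S+24,\dots$, seen from the left end, using the largest even number of them that fit in $[S,H-S]$.
\item A left, right or link side carries an \textit{arm} at each end. It consists of $r$ rungs at $S,S+24,\dots,A$, seen from that end, and belongs to the machine there.
\item Between the two arms lies an \textit{item}. It consists of the terminals $(A+g,y)$ and $(A+g+1,y)$, seen from the lower end. Here $y=-3$ on a left side, $y=3$ on a right side and $y=4$ on a link side.
\item Every other side at a corner of a machine carries a \textit{stub} of that machine, the single terminal $(S,y)$. Here $y=0$ on a vertical side. On the nonvertical sides at the left and right ends of the machine, $y=-2$ and $y=2$ respectively.
\end{itemize}

Let $I$ be the number of items. Counting the objects that belong to machine $M$, put
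\[
B_M=H\cdot\#\text{ladders}+A\cdot\#\text{arms}+S\cdot\#\text{stubs}+12\cdot\#\text{rungs},
\]
and then
\[
E=\sum_MB_M+g(I+\mu-1)+I,\qquad k=E+1-n,\qquad \delta=\frac1{100EW^2}.
\]
Thus $n\le E=O(\mu d)$, and a Steiner tree has at most $k$ Steiner points iff it has at most $E$ edges.

Finally we perturb some terminals. For each job $J$ and each of its machines $M$, take the terminal of the left item of $J$ that is nearer to $M$, and increase its abscissa, seen from $M$, by $\delta w_M(J)$. For each machine $M$, decrease the abscissa of the stub of offset $2$ by $\delta t_M$. The two terminals of an item remain within distance $1$. We call the edge between them the \textit{item edge}.

\subsection{From assignments to trees}

\begin{lemma}\label{lem-complete}
If there is an exact assignment, then $\lambda^*\le1+8\delta^2W^2$.
\end{lemma}
\begin{proof}
Attach both items of each job to the machine that receives it, and attach each link item to both machines. This gives $I+\mu-1$ attachments. We first build a tree for each machine on the unperturbed terminals.

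A route that runs parallel to a side at offset $y\in\{0,\dots,4\}$ passes a rung at $x$ as follows. It goes to $s=(x-4+y,y)$, then to $s'=(x+y,y-4)$, and continues at offset $y-4$. We join $s$ to $(x,4)$ and $s'$ to $(x,-4)$. The segment $ss'$ has length $8$, and the other two have lengths $2(4-y)$ and $2y$. The route advances by $4$, so the rung adds $12$ to the length. For $1\le y\le3$, both $s$ and $s'$ are junctions with three angles of $120^\circ$. For $y\in\{0,4\}$, one of them coincides with a terminal, and we identify the two. The mirror image takes an offset $y\in\{-4,\dots,0\}$ to $y+4$.

So a ladder preserves each of the offsets $1,2,3$. An arm takes $1$ to $-3$ and $-1$ to $3$. It takes $0$ to either of $\pm4$, and in that case the route may also stop at the last rung.

At a corner, three lines parallel to its sides are concurrent iff their offsets, seen from the corner, sum to zero. For a route along the machine from left to right, this means
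\[
y_{\mathrm{out}}=y_{\mathrm{in}}-y_{\mathrm{vert}},
\]
where $y_{\mathrm{vert}}$ is the offset of the branch on the vertical side. If that side has a job item attached to this machine, at offset $\mp3$ from this corner, take $y_{\mathrm{vert}}=\pm1$. Otherwise take $y_{\mathrm{vert}}=0$. The branch ends at the nearer terminal of an attached item, or else at the last rung or at the stub.

Start from the left stub with offset $2$. A received job shared with the row above lowers the offset by $1$ between its two sides, and one shared with the row below raises it by $1$. At most one job of each kind is open at a time. The offset thus stays in $\{1,2,3\}$, and it is $2$ when the route reaches the right stub.

The three side directions at a corner sum to zero, so the abscissae of the junction there sum to zero. Hence the tree of $M$ has length $B_M+ga_M$, where $a_M$ is its number of attachments. All its segments run along lines of the unit triangular lattice and end at lattice points, so their lengths are integers. Subdividing them into unit edges and adding the item edges gives a Steiner tree with $E$ edges.

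Now consider the perturbation. In the tree of $M$, send $\delta w_M(J)$ units of flow from the right stub to the left item of each received job $J$. The total is $\delta t_M$, because the assignment is exact. So each perturbed leaf has moved along its segment by exactly the flow on that segment. The flow passes through no other terminal, since it uses only the offsets $\pm1,\pm2,\pm3$.

At a junction with outgoing unit vectors $e_i$ and outgoing flows $\phi_i$, we have $\sum_ie_i=0$ and $\sum_i\phi_i=0$. Move the junction by $\frac23\sum_i\phi_ie_i$. This vector has component $\phi_i$ along $e_i$, and length at most $2\delta W$. The displacements of the two ends of any segment now differ by a perpendicular vector of length at most $4\delta W$. A segment of length $j\ge1$ gets length at most $\sqrt{j^2+16\delta^2W^2}\le j(1+8\delta^2W^2)$, and we divide it into $j$ equal edges.
\end{proof}

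\subsection{From trees to assignments}

First, no tree can pass a rung more cheaply than the routes above. The proof uses the argument behind Maxwell's length formula; see~\cite{GP}.

\begin{lemma}\label{lem-ladder}
Suppose a tree with straight edges contains $j$ rungs of one side, and its abscissae span an interval of length $\omega$. Then its length is at least $\omega+12j$.
\end{lemma}
\begin{proof}
Let $\pi$ be a path in the tree between points of least and greatest abscissa. For each rung, at $x_0$ say, take the slab $|x-x_0|<12$. These slabs are disjoint. Let $\omega_0$ be the length of the interval of abscissae of the tree in one slab. It suffices to show that the tree has length at least $\omega_0+12$ in this slab, because $\pi$ accounts for the abscissae outside all slabs.

Some subpath of $\pi$ has its interior in the slab and has ends $p,p'$ with $\langle p'-p,e\rangle=\omega_0$. Cut the tree at the boundary of the slab. If a terminal of the rung is not in the component of this subpath, its component reaches the boundary and supplies the additional length $12$.

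Otherwise one subtree contains $p$, $p'$ and the rung terminals $a=(x_0,4)$ and $b=(x_0,-4)$. It cannot have both an edge separating $\{p,a\}$ from $\{p',b\}$ and an edge separating $\{p,b\}$ from $\{p',a\}$. By symmetry, assume it has none of the second kind. Put
\[
f_{p'}=-f_p=e,\qquad f_a=-f_b=\tfrac12e+\tfrac{\sqrt3}2e^\perp.
\]
These vectors sum to zero, and those on one side of any edge have a sum of length at most $1$. Take the inner product of this sum with the edge vector pointing to that side, and add over all edges. The result is at most the length of the subtree, and it equals $\sum_z\langle f_z,z\rangle=\omega_0+\frac{\sqrt3}2\cdot8\sqrt3=\omega_0+12$.
\end{proof}

Put $\lambda=1+\delta/(2E)<1.01$, and suppose that $\lambda^*\le\lambda$. Let $T$ have the fewest edges among all Steiner trees of bottleneck at most $\lambda$. It has at most $E$ edges, and all its leaves are terminals. The item edges form a matching, so after edge exchanges we may assume that $T$ contains them.

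We use minimality repeatedly, noting that two points at distance $x$ can be joined by $\lceil x\rceil$ edges. A path is \textit{bare} if its inner vertices are Steiner points of degree $2$. For a cluster $C$, let $T_C$ be the smallest subtree of $T$ containing $C$. In the next three observations, the implied constants do not depend on $S$, $g$ or $H$.

\begin{observation}\label{obs-near}
Each $T_C$ lies within distance $O(1)$ of $C$. In particular, these subtrees are disjoint.
\end{observation}
\begin{proof}
The tree $T_C$ is a union of paths $\pi$ between terminals at distance at most $24$. Such a path has no bare subpath of $25$ edges, since we could delete that subpath and join the two terminals directly.

Suppose that the closed disk of radius $\rho$ around a vertex $x$ of $\pi$ contains no terminal, where $\rho$ is large. Delete the vertices in this disk, and add $O(\rho)$ points at spacing at most $1$ on the concentric circle of radius $\rho+\lambda/2$. Every remaining neighbor of a deleted vertex is within distance $\lambda$ of a new point, so connectivity is restored. By minimality, the disk contains $O(\rho)$ vertices.

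On the other hand, $\Omega(\rho)$ of the $\lfloor\rho/4\rfloor$ vertices following $x$ on $\pi$ have degree at least $3$. From each of them a path leaves $\pi$ and ends at a terminal. These paths are disjoint, and each has at least $\lfloor\rho/4\rfloor$ vertices in the disk. So the disk contains $\Omega(\rho^2)$ vertices, and $\rho=O(1)$.

Thus $\pi$ stays within distance $O(1)$ of $P$. Distinct clusters are at least $S$ apart, so $\pi$ stays near $C$.
\end{proof}

Split the edges outside all $T_C$ into maximal subtrees having no inner vertex in any $T_C$. We call these \textit{connectors}. The leaves of a connector lie in distinct subtrees $T_C$.

A \textit{site} is either a corner of a machine, with the three clusters next to it, or an item, with its two arms. Either way it has three clusters. Since $H$ is much larger than $g$, clusters that all come within distance $O(g)$ of one point belong to a common site.

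\begin{observation}\label{obs-local}
Each connector has $O(g)$ edges, and therefore joins two or three clusters of one site.
\end{observation}
\begin{proof}
Let the connector have $j$ edges and $t$ leaves. Deleting it splits the terminals among $t$ components. Any two terminals are linked by a sequence of terminals with steps at most $2g$, so we can reconnect the components with at most $2gt$ edges. Hence $j\le2gt$. The connector is covered by $O(1+j/H)$ disks of radius $H$, and each of these meets $O(1)$ subtrees $T_C$. Hence $t=O(1+gt/H)$. As $H/g$ is large, $t=O(1)$ and $j=O(g)$.
\end{proof}

\begin{observation}\label{obs-tripod}
Each corner site has exactly one connector, and this connector has three leaves.
\end{observation}
\begin{proof}
The three clusters have terminals within distance $S+O(1)$ of the corner, and are at distance at least $\sqrt3S-O(1)$ from one another.

Suppose two of them are not joined by the connectors and cluster subtrees of this site. The incidence graph of clusters and corner sites is a forest, because the machines are disjoint paths. So the path in $T$ between these two clusters crosses a connector of an item site. The crossing has length at least $g-O(1)$ and contains at most one inner vertex of degree $3$. It thus contains a bare path of at least $g/3$ edges. We can replace this bare path by a direct connection of $2S+O(1)$ edges, a contradiction.

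The site therefore has one connector with three leaves, or two connectors with two leaves each. Two such connectors would have at least $2\sqrt3S/\lambda-O(1)\ge3.4S-O(1)$ edges. They could be replaced by a star centered at the corner with $3S+O(1)$ edges.
\end{proof}

\begin{lemma}\label{lem-sound}
If $\lambda^*\le1+\delta/(2E)$, then there is an admissible assignment.
\end{lemma}
\begin{proof}
Take $T$ as above. Call an arm \textit{attached} if the connectors and cluster subtrees of its item site join it to the item. Every item has an attached arm. Only items with two attached arms join different machines, so there are at least $\mu-1$ of them. If $a_M$ counts the attached arms of $M$, then
\begin{equation}\label{eq-attach}
\sum_M(B_M+ga_M)\ge\sum_MB_M+g(I+\mu-1)=E-I.
\end{equation}
Call an item \textit{bypassed} if both its arms are attached and the path between them avoids the item edge. If an item is not bypassed, each of its attached arms has its own connector, a path ending at a terminal of the item.

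The connector at a corner $u$ consists of three \textit{legs} meeting at a vertex $x_u$. Add each leg to the subtree $T_C$ in which it ends. For an item that is not bypassed, add to each attached arm its connector. For a bypassed item, unite the two arms and the path between them. The resulting \textit{pieces} are edge-disjoint trees containing no item edge.

Apply Lemma~\ref{lem-ladder} to each piece. Its length is at least the following quantity, minus the abscissa of $x_u$ on its side, seen from $u$, for each of its one or two corners $u$.
\begin{center}
\begin{tabular}{ll}
ladder with $j$ rungs & $H+12j$\\
stub & $S$, less $\delta t_M$ for the stub of offset $2$ of $M$\\
unattached arm & $A+12r$\\
attached arm, item not bypassed & $A+12r+g$, plus $\delta w_M(J)$ on the left side of job $J$\\
both arms of a bypassed item & $H+24r=2(A+12r+g)+1$
\end{tabular}
\end{center}
The three abscissae of each $x_u$ sum to zero, so they cancel in the sums below.

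If some item were bypassed, then by~\eqref{eq-attach} the pieces would have total length at least $E-I+1-\delta W$. But they have at most $E-I$ edges, and so length at most $E-I+\delta/2$. Hence no item is bypassed, and every piece belongs to one machine.

Let $E_M$ be the number of edges in the pieces of $M$. Let $L_M$ be the total weight at $M$ of the jobs whose left side has an attached arm of $M$. Summing over these pieces gives
\[
E_M+\delta/2\ \ge\ \lambda E_M\ \ge\ B_M+ga_M+\delta(L_M-t_M).
\]
Both $E_M$ and $B_M+ga_M$ are integers, and $\delta(t_M+1/2)<1$. Therefore $E_M\ge B_M+ga_M$, and the inequality is strict if $L_M>t_M$. Since $\sum_ME_M\le E-I$, inequality~\eqref{eq-attach} shows that it is never strict. Assigning each job to a machine with an attached arm on its left side is thus admissible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-geometric}]
Let $\zeta=\delta/(10E)$, so that $1/\zeta=1000E^2W^2$. By Lemmas~\ref{lem-complete} and~\ref{lem-sound}, we have $\lambda^*\le1+0.8\zeta$ if there is an exact assignment, and $\lambda^*>1+5\zeta$ if there is no admissible one. The Cartesian coordinates of the terminals lie in $\mathbb{Q}(\sqrt3)$. Round them to the nearest multiples of $\zeta$, which changes $\lambda^*$ by at most $\sqrt2\zeta$. Then scale by $1/\zeta$, translate into the positive quadrant, and take $\lambda_0=1/\zeta+3$.
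\end{proof}

\subsection{Putting everything together}

Part (b) of Theorem~\ref{thm:hard} follows from Lemmas~\ref{lem-sat} and~\ref{lem-geometric}.

For part (c), given positive integers $b_1,\dots,b_m$, take two machines of capacity $\sum_ib_i$ and $m$ jobs, the $i$-th of weight $2b_i$ at both ends. Every admissible assignment is exact, and one exists iff the numbers can be split into two parts of equal sum. Now apply Lemma~\ref{lem-geometric}.

For part (a), put terminals on a line at $-(k+1)$, $0$, $m+1$ and $x_1,\dots,x_m\in(0,m+1)$, where $m=n-3$. A tree of bottleneck at most $1$ needs all $k$ Steiner points in the open perpendicular strip between the first two terminals. So it exists iff $(x_1,\dots,x_m)$ is a permutation of $(1,\dots,m)$. The set of accepted inputs therefore has at least $m!$ connected components. By Ben-Or's theorem~\cite{BO}, an algebraic computation tree accepting a subset of $\R^m$ with $C$ components has depth $\Omega(\log C)-O(m)$. Here this is $\Omega(n\log n)$.

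\hard*

\begin{thebibliography}{99}

\bibitem{AG}
M.~J. Atallah and M.~T. Goodrich.
Efficient parallel solutions to some geometric problems.
\emph{Journal of Parallel and Distributed Computing}, 3(4):492--507, 1986.

\bibitem{BCLT}
S.~W. Bae, S.~Choi, C.~Lee, and S.~Tanigawa.
Exact algorithms for the bottleneck Steiner tree problem.
\emph{Algorithmica}, 61(4):924--948, 2011.

\bibitem{BLC}
S.~W. Bae, C.~Lee, and S.~Choi.
On exact solutions to the Euclidean bottleneck Steiner tree problem.
\emph{Information Processing Letters}, 110(16):672--678, 2010.

\bibitem{BLLSX}
S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, and J.~Xue.
Euclidean bottleneck Steiner tree is fixed-parameter tractable.
In \emph{Proceedings of SODA}, 2024. arXiv:2312.01589.

\bibitem{Bar}
S.~Bartlmae.
Inapproximability of Euclidean Steiner tree.
arXiv:2611.24611, 2026.

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
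\emph{Algorithms in Real Algebraic Geometry}.
Springer, second edition, 2006.

\bibitem{BO}
M.~Ben-Or.
Lower bounds for algebraic computation trees.
In \emph{Proceedings of STOC}, pages 80--86, 1983.

\bibitem{BCKZ}
S.~Bhore, P.~Carmi, S.~Kolay, and M.~Zehavi.
Parameterized study of Steiner tree on unit disk graphs.
\emph{Algorithmica}, 2023. arXiv:2004.09220.

\bibitem{BEMW}
S.~Bhore, B.~C. Esmer, D.~Marx, and K.~W\k{e}grzycki.
On subexponential parameterized algorithms for Steiner tree on intersection graphs of geometric objects.
arXiv:2511.07346, 2025.

\bibitem{BKMO}
S.~Bhore, S.~Kisfaludi-Bak, D.~Marx, and S.~Odak.
Parameterized tractability of Euclidean $k$-Steiner tree.
arXiv:2612.24457, 2026.

\bibitem{CG}
F.~R.~K. Chung and R.~L. Graham.
Steiner trees for ladders.
\emph{Annals of Discrete Mathematics}, 2:173--200, 1978.

\bibitem{Cole}
R.~Cole.
Slowing down sorting networks to obtain faster sorting algorithms.
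\emph{Journal of the ACM}, 34(1):200--208, 1987.

\bibitem{GP}
E.~N. Gilbert and H.~O. Pollak.
Steiner minimal trees.
\emph{SIAM Journal on Applied Mathematics}, 16(1):1--29, 1968.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{MPP}
D.~Marx, Marcin Pilipczuk, and Micha{\l} Pilipczuk.
On subexponential parameterized algorithms for Steiner tree and directed subset TSP on planar graphs.
In \emph{Proceedings of FOCS}, 2018. arXiv:1707.02190.

\bibitem{Meg}
N.~Megiddo.
Applying parallel computation algorithms in the design of serial algorithms.
\emph{Journal of the ACM}, 30(4):852--865, 1983.

\bibitem{RTW}
J.~H. Rubinstein, D.~A. Thomas, and N.~C. Wormald.
Steiner trees for terminals constrained to curves.
\emph{SIAM Journal on Discrete Mathematics}, 10(1):1--17, 1997.

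\bibitem{WD}
L.~Wang and D.-Z. Du.
Approximations for a bottleneck Steiner tree problem.
\emph{Algorithmica}, 32(4):554--561, 2002.

\bibitem{WL}
L.~Wang and Z.~Li.
An approximation algorithm for a bottleneck $k$-Steiner tree problem in the Euclidean plane.
\emph{Information Processing Letters}, 81(3):151--156, 2002.

\bibitem{WS}
E.~Woo and D.~Shin.
Exact algorithms for minimum Steiner point trees.
arXiv:2608.00795, 2026.

\end{thebibliography}

\end{document}
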